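# All Singlet Moments of the Pseudo-Scalar Heavy Quark Correlator at O(α_s²), with Light-Quark Corrections at Higher Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-loop singlet moments of the pseudo-scalar heavy quark correlator are derived in closed form for every $n$. They consist of harmonic sums and a single sum over Bessel moments, and their large $n$ behavior follows up to terms of order $4^{-n}$. The leading light-quark corrections at any loop order are reduced to one-dimensional integrals. For the first physical moment they are given to all orders, including the explicit four-loop term.

## 1 Introduction

Low energy moments of the pseudo-scalar correlator enter lattice determinations of $\alpha_s$ and the charm mass [1]. Singlet diagrams, in which the two currents couple to different quark loops, start at three loops. Their first eight moments were found in [2]. Maier, Maierhöfer and Marquard [3] reached $n=30$ by solving differential equations order by order in $q^2$. Their method can be continued to any fixed depth, but it gives no formula in $n$.

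Later three-loop work includes high energy expansions [4], a numerical solution for the vector current [5] and the analytic photon self-energy [6]. Decay widths into massive quarks are known analytically for a scalar [7] and numerically for a pseudo-scalar [8]. I know of no closed form for the general singlet moment.

At four loops, non-singlet moments are known up to $n=4$ [5,9]. The leading terms in the number $n_l$ of light flavors are known to all orders for individual non-singlet moments [10]. These calculations omit the pseudo-scalar singlet diagrams. To my knowledge only their value at zero momentum has been computed at four loops, in the context of the $\rho$ parameter [11].

This work determines the three-loop singlet moments of the pseudo-scalar current for all $n$ and extends them to higher loops at leading order in $n_l$. Section 2 reduces the diagrams to three differential equations. Section 3 solves them and treats large $n$. Section 4 deals with higher loops, and Section 5 concludes.

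## 2 Definitions and Methods

### 2.1 The singlet integral

Let $j^p=i\bar\psi\gamma_5\psi$, $q^2\Pi^p=i\int dx\,e^{iqx}\langle0|Tj^p(x)j^p(0)|0\rangle$ and $z=q^2/4m^2$. For one heavy flavor the three-loop singlet part is

$$\Pi^p_S=\frac{3}{16\pi^2}\Big(\frac{\alpha_s}{\pi}\Big)^2C_FT_F\sum_n\Big(C_n[1]+C_n[L]\ln\frac{-q^2}{m^2}\Big)z^n .$$

The $C_n$ with $n\ge1$ are the $C^{(2),p}_{S,n}$ of [3].

Set $m=1$ and $c=-q^2$. Let $a,b$ be the squared Euclidean gluon momenta $k_1^2,k_2^2$, and define

$$J=\int_{x_i\ge0}\frac{d^3x\,\delta(1-x_1-x_2-x_3)}{1+ax_2x_3+bx_3x_1+cx_1x_2},\qquad \Delta^2=2(ab+bc+ca)-a^2-b^2-c^2,\qquad F=\Delta J .$$

Each quark triangle is finite. Up to a phase, its two orientations sum to $g_s^2T_F\delta^{AB}\epsilon_{\mu\nu\rho\sigma}k_1^\rho k_2^\sigma J/(2\pi^2)$. Squaring the tensor gives $\Delta^2/2$, the color factor is $3C_FT_F$, and the symmetry factor is $1/2$. Positivity of the two-gluon cut fixes the sign. Hence

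$$\sum_{n\ge0}\big(C_n[1]+C_n[L]\ln c\big)z^{n+1}=-\frac K4,\qquad K=\int\frac{d^4k}{\pi^2}\frac{F^2}{ab}=\frac1{2\pi c}\int da\,db\,\frac{\Delta F^2}{ab}.\tag{1}$$

The integral converges in four dimensions. We need the one-loop functions

$$G_a=\int_0^1\frac{dx}{1+ax(1-x)}=\frac{\ell_a}{\sinh\ell_a},\qquad \cosh\ell_a=1+\frac a2,\qquad g_a=aG_a,\qquad H_a=(a+4)G_a .$$

They obey $(\ell_a^2)'=G_a$, $(aH_a)'=(a+2)G_a+2$ and $g_aH_a=4\ell_a^2$. Without a subscript the argument is $c$. We write $\theta=c\,d/dc$ and $\theta^{-1}=\int_0^cdc/c$.

### 2.2 Differential of the triangle

We use the geometric picture of Davydychev and Delbourgo [12]. Take the plane triangle with sides $\sqrt a,\sqrt b,\sqrt c$, opposite angles $\alpha,\beta,\gamma$ and circumradius $R=\sqrt{abc}/\Delta$. With the origin at the circumcenter,

$$F=2\int_{\rm triangle}\frac{d^2y}{1+R^2-y^2}.$$

Rotating the side $\sqrt a$ outwards about an endpoint by $d\varphi$ changes $F$ by $g_a\,d\varphi$. At fixed $R$ this gives $dF=-\sum_{\rm cyc}g_a\,d\alpha$. At fixed angles, $R\partial_RF=4\int d^2y\,(1+R^2-y^2)^{-2}$. The divergence theorem for the field $y/(1+R^2-y^2)$ turns this into $\sum_{\rm cyc}g_a\cot\alpha/(1+R^2)$. With $\mathcal C=abc+\Delta^2$ we obtain

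$$dF=\sum_{\rm cyc}g_a\Big[\frac{\cot\alpha\;dR}{R(1+R^2)}-d\alpha\Big]=\sum_{\rm cyc}g_a\frac{b+c-a}{\Delta}\,d\ln\frac{\sqrt a\,(b+c-a)}{\sqrt{\mathcal C}} .\tag{2}$$

As in integration by parts without doubled propagators [13], we differentiate along a field that preserves $\mathcal C=0$. The field $E=c(c+4)\partial_c+[2(b+c-a)+bc]\partial_b$ satisfies $E\mathcal C=2(c+2)\mathcal C$, and (2) gives

$$\Delta\,EF=acH_a+\Delta^2G_b-\frac c2\big[(a+b-c)H_b+(a+c-b)H_c\big].\tag{3}$$

### 2.3 Removing one triangle

Let $f_j(a,c)=\pi^{-1}\int db\,F/b^j$ over the range $\Delta^2>0$, and define

$$U=\int G_af_0,\quad Y=\int G_af_1,\quad P=\int G_a(af_1-f_0),\quad V=\int f_1,\quad W=\int\frac{f_1}a .$$

All of these integrals are over $0<a<\infty$. Divergent ones are cut off at $a=\Lambda$, and powers of $\Lambda$ and $\ln\Lambda$ are dropped. This rule is linear and so preserves the identities below. The integrals $P,Y,W$ converge.

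We have $d\ln a\,d\ln b\,d\ln c=8\,d\alpha\,d\beta\,dR/R$ and $\Delta/2c=\sin\alpha\sin\beta/\sin\gamma$. For $0<S<\frac12$, therefore,

$$\int_0^\infty\frac{dc}{c^{1+S}}K=\frac4\pi\int\frac{dR}R\,d\alpha\,d\beta\;(2R\sin\gamma)^{-2S}\,\frac{\cos(\alpha-\beta)+\cos\gamma}{\sin\gamma}\,F^2 .$$

At fixed $R$, $F=O(\sin\alpha\sin\beta\sin\gamma)$, so angular integrations by parts have no boundary terms. Integrate the first term by parts in $\alpha$ at fixed $\gamma$, and the second in $\gamma$ at fixed $\beta$. Use (2), the symmetry $a\leftrightarrow b$ and $\sin(\alpha-\beta)/\sin\gamma=(a-b)/c$. The last two factors of the integrand become $F\,[2(a-b)g_a/c+(g_a-g_c)/S]$. Inverting the Mellin transform gives

$$K=\frac Pc+\frac12\,\theta^{-1}(Y-gW).\tag{4}$$

### 2.4 Differential equations

Let $\langle\cdot\rangle=\pi^{-1}\int db\,(\cdot)/\Delta$, which is the average over the angle $\beta$. Then

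$$\langle a+c-b\rangle=0,\qquad\langle\Delta^2/b\rangle=2\min(a,c),\qquad\langle(a+b-c)/b\rangle=2\Theta(a-c).$$

Average (3). Then average its images under $b\leftrightarrow c$ and under $(a,b,c)\to(b,c,a)$, each divided by $b$. With $r=aH_a-\frac12\langle(a+b-c)H_b\rangle$, the results are

$$c(c+4)\partial_cf_0-(c+2)f_0=\langle\Delta^2G_b\rangle+cr,\tag{5a}$$

$$(c+2)\partial_cf_0-f_0+2(c-a)\partial_cf_1=r+2\min(a,c)G_c,\tag{5b}$$

$$a(a+4)\partial_af_1+(2a+2c+ac)\partial_cf_1-2\partial_cf_0=a\langle H_b\rangle-aH_{\max(a,c)}+2\min(a,c)G_c .\tag{5c}$$

We integrate these with $G_a\,da$ and introduce

$$Q_1=\int G_a\langle\Delta^2G_b\rangle,\qquad Q_2=\int G_ar,\qquad Q_3=\int g_a(\langle H_b\rangle-H_a),$$

$$\rho=\int G_a\min(a,c)=cH-2c-(c+2)\ell^2,\qquad\nu=\int_0^cg_a(H_a-H_c)=2\ell^2H-8\ell^2-2cH+8c .$$

The first term of (5c) is integrated by parts. Its boundary value is a multiple of $\ln\Lambda$ and drops out. Equation (5a) gives (6a), and (5c) minus (5b) gives (6b). Inserting (6b) into (5b) gives (6c):

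$$c(c+4)U'-(c+2)U=Q_1+cQ_2,\tag{6a}$$

$$2Y=(c+4)P'-P-(Q_3-Q_2)-(2V+\nu),\tag{6b}$$

$$c(c+4)P''-2P'=(1-\theta)U+\theta(Q_3-Q_2)+Q_2+e,\qquad e=\theta(2V+\nu)+2G\rho .\tag{6c}$$

The functions $U,V,P,Y$ have no massless cut, so they are power series in $c$.

The two-loop integrals $V$ and $W$ are of a known type [14] and follow from (5) as well. By symmetry $V=\int f_0/a$. Integrate (5a) with $da/a$ and exchange $a\leftrightarrow b$ in the averaged terms. This shifts the cutoff, and by power counting the surface term is a constant times $c^2$. Thus

$$c(c+4)V'-(c+2)V=c(c+2)H-4\ell^2-4c+\kappa c^2,\qquad V=(c+2)\ell^2-2c+\kappa\big(\tfrac12cH-2c\big).$$

The combination (5a) $-\,c\,$(5b), integrated with $da/a$, gives

$$\theta W=\frac{(2\theta-1)V-\rho}{c}+g(1-\ln c)=2\ell^2+\Big(2+\frac\kappa2-\ln c\Big)g .$$

For $c\to0$ we may put $J=G_a/2$ in the definition of $W$. Then $W\to c\int G_a/\max(a,c)\to c(3-\ln c)$, so $\kappa=-4$. Hence

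$$W=3\theta^{-1}\ell^2-\ell^2\ln c,\qquad e=(2c+20)\ell^2-4(c+5)g+8c-2\ell^2H .\tag{7}$$

### 2.5 Source terms

From now on a subscript $k$ on a function of $c$ denotes its coefficient of $(4z)^k=(-c)^k$. Define

$$B_k=\binom{2k}k,\qquad h_k=\sum_{j=1}^k\frac1{j^2},\qquad d_k=\frac8{4^kk!^2}\int_0^\infty x^{2k+1}K_0(x)^4dx ,$$

where $K_0$ is the modified Bessel function. The results of [15] for these integrals read $d_0=7\zeta_3$ and, for $k\geq1$,

$$\mathcal R_k\equiv64k^3d_k-2(2k-1)(5k^2-5k+2)d_{k-1}+(k-1)^3d_{k-2}=-24\,\delta_{k1}.\tag{8}$$

The Domb numbers $D_k=\sum_j\binom kj^2B_jB_{k-j}$ give the homogeneous solution $D_k/64^k$ [15]. Reduction of order then yields

$$d_k=\frac{D_k}{64^k}\Big[7\zeta_3-\frac38\sum_{j=1}^k\frac{64^j}{j^3D_jD_{j-1}}\Big].\tag{9}$$

Put $\tau_k=Q_{3,k}-Q_{2,k}$. Appendix B shows that $Q_{2,1}=-d_0$, $\tau_1=0$ and, for $k\ge2$,

$$Q_{1,k}=\frac{2(4d_{k-1}-d_{k-2})}{3k},\qquad Q_{2,k}=\frac{(k-1)d_{k-2}-2(5k-2)d_{k-1}}{6k^2},$$

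$$\tau_k=\frac{(k-1)\,[(k-2)d_{k-2}-8(2k-1)d_{k-1}]}{6k^2}.\tag{10}$$

## 3 Results and behavior for large $n$

### 3.1 The general moment

For every $n\ge1$, with $k=n+1$,

$$\boxed{C_n[1]=\frac{4^n}{B_k}\Big[\omega_kp_k+\frac{3x_k}{2k^2}+\frac{12h_{k-1}}{k^3}-\frac{6h_k}{k^2(2k+1)}+\frac4{k^4}\Big]-\frac{4^n}{12k^2}\big[(2k-3)d_{k-1}-32k\,d_k\big]}\tag{11}$$

where

$$p_k=\frac43\sum_{i=0}^{k-1}(3i+1)B_id_i+\frac{kB_k}6\big[(2k-1)d_{k-1}-32k\,d_k\big]+\frac{4(k-1)h_k}{2k+1}+\frac4{k^2}-\frac8k,\tag{12}$$

$$\omega_k=\frac{2k^2+k+1}{2k^3(k+1)},\qquad x_k=\sum_{j=1}^{k-1}\Big[\frac{16}{j^3}-\frac{12h_j}{j(2j+1)}\Big].$$

By (9), every $C_n[1]$ lies in $\mathbb Q+\mathbb Q\zeta_3$. The logarithmic part is $C_n[L]=-6\cdot4^nh_n/(k^2B_k)$, which reproduces the known two-gluon cut. The Ward identity in [3] converts these results into the longitudinal singlet moments of the anomaly-free axial-vector current.

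**Derivation.** The standard series of $\arcsin^2$ and $\arcsin^4$ give

$$(\ell^2)_k=-\frac2{k^2B_k},\qquad(\ell^4)_k=\frac{24h_{k-1}}{k^2B_k}.$$

With $g=\theta\ell^2$ and $2\ell^2g=\theta\ell^4$ it follows that

$$B_k(\ell^2H)_k=\frac{12h_k}{k(2k+1)}-\frac{12}{k^3},\qquad B_k(2G\rho)_k=\frac8k-\frac{16}{k^2}-\frac{24h_{k-1}}k+\frac{24h_k}{2k+1},$$

and, for $k\ge2$,

$$B_{k-1}e_k=\frac4{(k-1)^2}-\frac8{k-1}+\frac{20(k-1)}{k(2k-1)}+\frac{12}{k^2(2k-1)}-\frac{12h_k}{4k^2-1}.$$

Equation (6a) reads $(4k-2)U_k-(k-2)U_{k-1}=Q_{1,k}-Q_{2,k-1}$. Its solution for $k\ge2$ is

$$(k-1)U_k=\frac8{kB_k}-k\tau_k .$$

At $k=2$ this follows from $d_0=16d_1+6$. For $k>2$, substitution leaves the remainder $\mathcal R_{k-1}/(6(k-1)^2)$, which vanishes.

Now put $p_k=k(k+1)B_kP_{k+1}$. Equation (6c) gives $p_1=d_0$ and

$$p_k-p_{k-1}=\frac4{2k-1}-B_{k-1}(2k\tau_k+Q_{2,k}+e_k),\qquad k\ge2.\tag{13}$$

Expression (12) has the right value at $k=1$. When it is inserted into (13), the terms containing $d$ combine to $-B_k\mathcal R_k/(12k)=0$, and the others cancel by partial fractions. This proves (12).

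Next eliminate $Y$ with (6b) and $p_{k-1}$ with (13). This gives

$$\Big(\frac Pc+\frac12\theta^{-1}Y\Big)_k=-\frac{\omega_kp_k}{B_k}-\frac2{k^3B_k}+\frac{k\tau_k+Q_{2,k}+(2G\rho)_k}{4k^2}.\tag{14}$$

By (8), $k\tau_k+Q_{2,k}=[(2k-3)d_{k-1}-32kd_k]/3$.

Finally let $Z=g\,\theta^{-1}\ell^2$. From (7),

$$-\tfrac12\theta^{-1}(gW)=\tfrac14\ell^4\ln c-\tfrac14\theta^{-1}\ell^4-\tfrac32\theta^{-1}Z.\tag{15}$$

The function $Z$ obeys $(c+4)\theta Z-2Z=2c\,\theta^{-1}\ell^2+cH\ell^2$. For $x_k=kB_kZ_k$ this means $x_1=0$ and $x_{j+1}-x_j=16/j^3-12h_j/(j(2j+1))$. Adding (14) and (15) and using $C_n=-4^nK_{n+1}$ gives (11) and $C_n[L]$.

### 3.2 Large $n$

The bound $K_0(x)<\sqrt{\pi/2x}\,e^{-x}$ implies $0<d_k<\pi^2B_k/(k\,64^k)$. The sum in (12) therefore converges geometrically. The series of $I_0^2$ gives

$$\sum_{i\ge0}(3i+1)B_id_i=8\int_0^\infty(xI_0^2+3x^2I_0I_1)K_0^4\,dx=16\int_0^\infty xI_0K_0^3\,dx=\pi^2 .$$

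The second step integrates $(x^2I_0^2K_0^4)'$ and uses the Wronskian $x(I_0K_1+I_1K_0)=1$. The last integral is evaluated in [15].

Hence one may **replace the sum in (12) by $\pi^2$ and drop every other $d$** in (11) and (12), with an error $O(n^{-3/2}4^{-n})$. Only harmonic sums remain, and they fix all orders of the $1/n$ expansion.

For the leading order, multiply the two series in $Z$:

$$x_k=\sum_{i=1}^{k-1}\frac{4kB_k}{i^3(k-i)B_iB_{k-i}}\;\longrightarrow\;4\sum_{i\ge1}\frac{4^i}{i^3B_i}=16\int_0^{\pi/2}\varphi^2\cot\varphi\,d\varphi=4\pi^2\ln2-14\zeta_3 .$$

Since $p_k\to5\pi^2/3$,

$$n^{3/2}C_n[1]\to\sqrt\pi\Big(\frac{5\pi^2}{12}+\frac{3\pi^2}2\ln2-\frac{21}4\zeta_3\Big),\qquad n^{3/2}C_n[L]\to-\frac{\pi^{5/2}}4 .$$

This can be checked at threshold, where $\ln c=\ln4-i\pi$. Dividing $C_n[1]+C_n[L]\ln c$ by the Born behavior $\sqrt\pi\,n^{-3/2}$ gives

$$2\Big(\frac54\zeta_2+3\zeta_2\ln2-\frac{21}8\zeta_3+\frac34i\pi\zeta_2\Big).$$

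As expected, this is twice the singlet matching coefficient of non-relativistic QCD [16].

## 4 Light-quark corrections beyond three loops

The singlet terms of order $\alpha_s^{2+j}n_l^j$ come from massless bubbles on the two gluon lines. Mass and current renormalization contribute only to lower powers of $n_l$. Define

$$K(u,v)=\int\frac{d^4k}{\pi^2}\frac{\Delta^2J^2}{a^{1+u}b^{1+v}},\qquad w=u+v ,$$

which is analytic near $u=v=0$. With the $\overline{\rm MS}$ coupling at $\mu=m$, each bubble supplies a factor $(\alpha_sT_Fn_l/3\pi)(\ln k_i^2-\frac53)$. The coefficient of $(\alpha_sT_Fn_l/3\pi)^j$ thus follows from (1) by the replacement

$$K\;\to\;\sum_{i=0}^j(-\partial_u)^i(-\partial_v)^{j-i}\big[e^{5w/3}K(u,v)\big]_{u=v=0}.\tag{16}$$

The large mass expansion [17] of $K(u,v)$ has two regions.

In the soft region $J^2$ is Taylor expanded in $a,b,c$. A monomial $a^ib^j$ integrates to

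$$6c^{2+i+j-w}\frac{\Gamma(2+i-u)\Gamma(2+j-v)\Gamma(w-1-i-j)}{\Gamma(1+u-i)\Gamma(1+v-j)\Gamma(4+i+j-w)} .\tag{17}$$

In the hard region put $s=(a+b)/2$ and $\delta=(a-b)/2$, and expand

$$(1+\delta/s)^{-1-u}(1-\delta/s)^{-1-v}J^2=\sum_{j,i} c^j\delta^i\chi_{j,i}(s).$$

The angular integration gives

$$3\sum_{j,i}c^{1+j+i}\frac{(1/2)_i}{(3)_i}\int_0^\infty ds\,s^{-2-w}\Big(s-\frac c4\Big)^{i+2}\chi_{j,2i}(s).\tag{18}$$

Singularities at $s=0$ are defined by continuation in $w$. Each power of $c$ involves finitely many terms. Equations (16)–(18) therefore express the leading $n_l$ term of every moment, at every loop order, through one-dimensional integrals.

For $n=1$ the Feynman parameter integral gives, with $G=G_s$,

$$J=\frac G2-\frac c{12}\big[G+(s+3)G'\big]+\frac{\delta^2}{12}G''+\dots$$

The $c^2$ coefficient of (18) is then

$$\int_0^\infty ds\,s^{-w}\Big\{\frac{(u-v)^2+w-4}{16s}G^2-\frac G4\big[G+(s+3)G'\big]+\frac s{24}GG''\Big\}.$$

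Let $\Phi(w)=\int_0^\infty s^{-w}G^2ds$. Multiply the equation $s(s+4)G''+3(s+2)G'+G=0$ by $s^{-w}G$ and by $s^{1-w}G'$, and integrate by parts. The two relations give

$$\int_0^\infty s^{1-w}GG''ds=-\frac{(1+w)^3}{16}\Phi(w)-\frac{w(2w^2+3w+7)}8\Phi(w+1).$$

Adding the soft term, the first moment is $-4K_2(u,v)$ with

$$\boxed{\begin{aligned}K_2(u,v)={}&\frac{3c^{-w}\,\Gamma(2-u)\Gamma(2-v)\Gamma(w-1)}{2\,\Gamma(1+u)\Gamma(1+v)\Gamma(4-w)}-\frac{(1+w)[48+(1+w)^2]}{384}\Phi(w)\\&+\frac{12(u-v)^2-48-67w-3w^2-2w^3}{192}\Phi(w+1).\end{aligned}}\tag{19}$$

To expand (19), note that $s(s+4)G^2=4\ell_s^2$ implies

$$\Phi(w+1)=-\frac{\Phi(w)}4-\frac{\pi\,\Gamma(1+w)^2}{(1+w)\sin(\pi w)\,\Gamma(2+2w)} .$$

We have $\Phi(0)=7\zeta_3$. Changing variables to $\ell_s$ reduces $\Phi'(0)$ to known alternating Euler sums [18]:

$$-\Phi'(0)=\frac{\pi^4}4-16\sum_{i\ge1}\sum_{j\ge1,\ {\rm odd}}\frac1{i(i+j)^3}=\frac{49\pi^4}{180}-\frac23A_4,\qquad A_4=24\,{\rm Li}_4(\tfrac12)+\ln^42-\pi^2\ln^22 .$$

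The poles cancel, and

$$K_2(w,0)=\frac{\ln c}4-\frac{55}{64}-\frac{175\zeta_3}{384}+w\Big[\frac{19}{288}+\frac{11}{24}\ln c-\frac{\ln^2c}8-\frac{245\zeta_3}{768}-\frac{25}{384}\Phi'(0)\Big]+O(w^2).$$

By (16), the four-loop singlet coefficient of $(\alpha_s/\pi)^3C_FT_F^2n_l$ in the first moment is

$$\boxed{-\frac{787}{216}-\frac{2485}{864}\zeta_3+\frac{245}{5184}\pi^4-\frac{25}{216}A_4+\frac73\ln\frac{-q^2}{m^2}-\frac13\ln^2\frac{-q^2}{m^2}}\tag{20}$$

Its constant part is $-3.4125$. This color factor is the same for the $\overline{\rm MS}$ and the on-shell mass.

There are three independent checks.

1. At $u=v=0$, (19) agrees with (11), which was derived by a different method.
2. The logarithms in (20) reproduce the known term $-\frac76n_l\,\alpha_s/\pi$ in the gluonic width of a light pseudo-scalar [19].
3. The $O(c)$ term of (18) is $\frac34\Phi(w)$. It reproduces the ratio of the four-loop $n_l$ term to the three-loop term in the singlet $\rho$ parameter [11].

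## 5 Conclusion

Equation (11) gives every three-loop pseudo-scalar singlet moment, extending the first thirty of [3]. It also determines their large $n$ behavior up to exponentially small terms. Equation (19) gives the leading $n_l$ part of the first moment to all orders, and (20) is its four-loop term.

The scalar and transverse axial-vector singlet moments, the non-singlet moments and the other four-loop color factors are not treated. Beyond three loops, the moments with $n\ge2$ are obtained only in the form (16)–(18).

## Appendix A: Numerical results

The table compares hand evaluations of (11) with [3]. The entry $n=30$ uses the large $n$ form of Section 3.2.

| $n$ | $C_n[1]$ from (11) | Ref. [3] |
|---|---|---|
| 1 | $\frac{55}{16}+\frac{175}{96}\zeta_3=5.6288$ | 5.629 |
| 2 | $\frac{20143}{11520}+\frac{5047}{4608}\zeta_3=3.0651$ | 3.065 |
| 9 | 0.468608 | 0.468608 (from the exact expression) |
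| 30 | 0.083718 | 0.08372 |

For $n=9$ the coefficient of $\zeta_3$ is $0.2597291$ in both results.

## Appendix B: Analytical results for the source terms

For $0<{\rm Re}\,N<1$ we have

$$G_b=\int\frac{dN}{2\pi i}\tilde G(N)b^{N-1},\qquad H_b=4+\int\frac{dN}{2\pi i}\frac{\tilde G(N)\,b^N}{2N+1},\qquad\tilde G(N)=\frac{\pi\,\Gamma(N)^2}{\sin(\pi N)\,\Gamma(2N)} .$$

The coefficient of $c^k$ in $\langle b^N\rangle$ is $\binom Nk^2a^{N-k}$. For $k\ge2$ put $S=k-1$ and $N'=S-N$. The $c^k$ coefficients of $\langle\Delta^2b^{N-1}\rangle$, $-\frac12\langle(a+b-c)b^N\rangle$ and $a\langle b^N\rangle$ then equal $\binom{N-1}{k-2}^2a^{-N'}/(k^2(k-1)^2)$ times

$$-2kNN',\qquad N'N^2(N+1),\qquad N^2N'^2,$$

respectively. The binomial cancels the poles of $\tilde G(N)$ at $N=1,\dots,k-2$. We can therefore move the contour to $0<{\rm Re}\,N'<1$, where the integration with $G_a\,da$ gives $\tilde G(N')$.

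Let $\phi(N)=\Gamma(N)^4/\Gamma(2N)$ and $[f]=\int\frac{dN}{2\pi i}\phi(N)\phi(N')f$. The reflection formula gives

$$k!^2Q_{1,k}=-2k[NN'],\qquad k!^2Q_{2,k}=\Big[\frac{N'N^2(N+1)}{2N+1}\Big],\qquad k!^2Q_{3,k}=\Big[\frac{N^2N'^2}{2N+1}\Big].\tag{21}$$

Since $\int_0^\infty x^{2N-1}K_0^2\,dx=2^{2N-3}\phi(N)$, Parseval's formula gives $[1]=M_S\equiv(S-1)!^2d_{S-1}$. The relation $\phi(N+1)=N^3\phi(N)/(4N+2)$ and the symmetry $N\leftrightarrow N'$ give

$$\Big[\frac{N^3}{2N+1}\Big]=2M_{S+1},\qquad\Big[\frac{N^4}{2N+1}\Big]=(S-1)M_{S+1}.$$

Hence $[N^3]=2SM_{S+1}$. By symmetry, also $[N^3]=\frac12S^3M_S-\frac32S[NN']$. Therefore

$$[NN']=\frac{S^2M_S-4M_{S+1}}3,\qquad\Big[\frac{N^2}{2N+1}\Big]=[N^2]-4M_{S+1}=\frac{S^2M_S}6-\frac83M_{S+1}.$$

Inserting these into (21) yields (10).

For $k=1$, the $O(c)$ terms of the integrands of $Q_2$ and $Q_3$ are $2G_a(aG_a'+G_a-1)$ and $-2aG_aG_a'$. The finite part of $\int G_a$ is zero, so both integrate to $\int G_a^2=d_0$. Thus $Q_{2,1}=-d_0$ and $\tau_1=0$.

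## References

1. I. Allison et al., arXiv:0805.2999.
2. K. G. Chetyrkin, R. Harlander, M. Steinhauser, hep-ph/9801432.
3. A. Maier, P. Maierhöfer, P. Marquard, Nucl. Phys. B797 (2008) 218, arXiv:0711.2636.
4. A. Maier, P. Marquard, arXiv:1110.5581.
5. A. Maier, P. Marquard, arXiv:1710.03724.
6. A. I. Onishchenko, arXiv:2212.03502; F. Forner, C. Nega, L. Tancredi, arXiv:2411.19042.
7. J. Wang, Y. Wang, D.-J. Zhang, arXiv:2310.20514.
8. W. Bernreuther, L. Chen, Z.-G. Si, arXiv:1805.06658.
9. C. Sturm, arXiv:0805.3358; A. Maier, P. Maierhöfer, P. Marquard, A. V. Smirnov, arXiv:0907.2117.
10. A. G. Grozin, C. Sturm, hep-ph/0412040; D. Boito, V. Mateu, M. V. Rodrigues, arXiv:2106.05660.
11. Y. Schröder, M. Steinhauser, hep-ph/0504055.
12. A. I. Davydychev, R. Delbourgo, hep-th/9709216.
13. J. Gluza, K. Kajda, D. A. Kosower, arXiv:1009.0472.
14. D. J. Broadhurst, Z. Phys. C47 (1990) 115.
15. D. H. Bailey, J. M. Borwein, D. Broadhurst, M. L. Glasser, arXiv:0801.0891.
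16. B. A. Kniehl, A. Onishchenko, J. H. Piclum, M. Steinhauser, hep-ph/0604072.
17. V. A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses*, Springer (2002).
18. P. Flajolet, B. Salvy, Experiment. Math. 7 (1998) 15.
19. M. Spira, A. Djouadi, D. Graudenz, P. M. Zerwas, hep-ph/9504378.
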